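# Model Selection for Treatment Choice: A First-Moment Proof of the Oracle Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a simpler proof of the oracle inequality of Mbakop and Tabord-Meehan (2021) for the Penalized Welfare Maximization (PWM) rule. A planner estimates one treatment allocation in each of countably many classes and adopts the one with the highest penalized score. We bound the amount by which the winning score overstates welfare by a sum over classes, and take expectations term by term. The proof needs no auxiliary lemma, no tail bound for the selected rule and no second moment, and it recovers the original constant. The same argument covers finite sieves and estimated propensity scores.

KEYWORDS: Treatment Choice, Oracle Inequality, Model Selection

JEL classification codes: C14, C44, C52

## 1 Introduction

This paper revisits the regret guarantee for data-driven selection among classes of treatment allocations. In the framework of Manski (2004), a planner uses a sample to decide who should be treated, and is judged by the welfare she forgoes. Kitagawa and Tetenov (2018) bound this regret when she maximizes empirical welfare over one class. Mbakop and Tabord-Meehan (2021), henceforth MT, let her choose the class as well. Their main result, Theorem 3.1, says that the PWM rule attains the best available tradeoff between penalty and approximation error, up to a remainder of order $n^{-1/2}$.

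The simplest earlier proof that we know is MT's own, which adapts Bartlett, Boucheron and Lugosi (2002). It first proves a tail bound for the *selected* rule. It then converts that bound into a bound on a second moment, and the second moment into a mean. Finally it inserts the mean into a three-term decomposition of regret.

We replace these stages with one pointwise inequality and one integral. The inequality removes the selected class from the problem before any probability is computed. What remains is a sum of expectations, each involving one fixed class, and the hypothesis of the theorem bounds each of them directly. This proves the theorem as MT state it. One more line recovers the constant from their proof.

The inequality we use, $\max_j x_j\le v+\sum_j(x_j-v)_+$, is classical: Lai and Robbins (1976, 1978) use it to study maxima of dependent random variables. Summing expected positive parts over models is also a familiar device in adaptive estimation (see, for example, Baraud, Comte and Viennet, 2001). The rule and the theorem are due to MT. Our contribution is to show that this device alone yields their theorem, with its constant. Recent work has extended PWM to continuous treatments (Ai, Fang and Xie, 2024), nonlinear welfare (Ai, Wu and Zhang, 2026) and distribution shift (Leung, Huang, Li and Wu, 2026). We stay with the original setting.

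Section 2 fixes notation. Section 3 reviews the rule and its existing analysis, states the oracle inequality, and extends it to an estimated propensity score. Appendix A contains the proofs, which rely on none of the cited results.

## 2 Setup and Notation

The planner observes an i.i.d. sample $(Y_i,D_i,X_i)_{i=1}^n$ from a distribution $P$. Here $Y_i$ is an outcome, $D_i\in\{0,1\}$ is a treatment indicator, and $X_i\in\mathcal X$ is a vector of covariates. The propensity score $e(x)=E_P[D\mid X=x]$ is taken as known until Section 3.3.

**Assumption 2.1** (Bounded Outcomes and Overlap). *$P$ belongs to the set $\mathcal P(M,\kappa)$ of distributions for which $|Y|\le M/2$ and $\kappa\le e(\cdot)\le1-\kappa$, where $M<\infty$ and $\kappa\in(0,1/2)$.*

An allocation is a measurable set $G\subseteq\mathcal X$ of covariate values that receive treatment. Its empirical and population welfare are

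$$
W_n(G):=\frac1n\sum_{i=1}^n\tau_i\mathbf 1\{X_i\in G\},\qquad W(G):=E[W_n(G)],
$$

where

$$
\tau_i:=\frac{Y_iD_i}{e(X_i)}-\frac{Y_i(1-D_i)}{1-e(X_i)}.
$$

Both are bounded by Assumption 2.1. Under unconfoundedness, $W(G)$ is the gain in mean outcome from treating $G$ rather than nobody.

For a class $\mathcal G$ of allocations, write $W^*_{\mathcal G}:=\sup_{G\in\mathcal G}W(G)$. The regret of a rule $\hat G$ is $E[W^*_{\mathcal G}-W(\hat G)]$. We write $\Pr$ and $E$ for probability and expectation over the data, and $x_+:=\max\{x,0\}$. As in MT, the maximizers that define the rules below are taken to exist and to be measurable.

## 3 Penalized Welfare Maximization

Section 3.1 recalls the rule and the earlier proof. Section 3.2 presents the main result, and Section 3.3 drops the requirement that the propensity score be known.

### 3.1 The PWM Rule: a Review and Some Motivation

Let $\mathcal G_1,\mathcal G_2,\ldots$ be a finite or infinite sequence of nonempty subclasses of $\mathcal G$, called a sieve. Attach to class $k$ a possibly random penalty $C_n(k)$ and a constant $t_k\ge0$. The score of $G\in\mathcal G_k$ is

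$$
R_{n,k}(G):=W_n(G)-C_n(k)-\sqrt{t_k/n}.
$$

Let $\hat G_{n,k}$ maximize $W_n$ over $\mathcal G_k$, and let $\hat k$ maximize $R_{n,k}(\hat G_{n,k})$ over $k$. The PWM rule is $\hat G_n:=\hat G_{n,\hat k}$. Thus the pair $(\hat k,\hat G_n)$ has the highest score among all pairs $(k,G)$ with $G\in\mathcal G_k$.

The condition on the penalty is MT's Assumption 3.4.

**Assumption 3.1.** *There are constants $c_0,c_1>0$ such that, for all $P\in\mathcal P(M,\kappa)$, all $n$ and $k$, and all $\epsilon>0$,*

$$
\Pr\big(W_n(\hat G_{n,k})-W(\hat G_{n,k})-C_n(k)>\epsilon\big)\le c_1e^{-2c_0n\epsilon^2}.
$$

Since $W_n$ and $W$ are bounded, this makes the negative part of $C_n(k)$ integrable. Hence $E[C_n(k)]$ is well defined in $(-\infty,\infty]$.

Define the *optimism* of class $j$ as the excess of its best score over the welfare that its allocation delivers:

$$
U_j:=R_{n,j}(\hat G_{n,j})-W(\hat G_{n,j}).
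$$

The difficulty in bounding regret is that Assumption 3.1 controls $U_j$ for fixed $j$, whereas the planner is exposed to $U_{\hat k}$.

MT handle this by studying the distribution of $U_{\hat k}$. Their Lemma A.2 bounds its tail by a union bound. They then invoke Problem 12.1 of Devroye, Györfi and Lugosi (1996), whose solution integrates the tail of the square, splits the integral at an optimized point, and applies the Cauchy–Schwarz inequality.

### 3.2 Penalized Welfare Maximization: General Results

**Theorem 3.1.** *Let Assumptions 2.1 and 3.1 hold, and suppose that*

$$
\Delta:=\max\Big\{1,\;c_1\sum_k e^{-2c_0t_k}\Big\}<\infty.
$$

*Then for every $n$ and every $P\in\mathcal P(M,\kappa)$,*

$$
E\big[W^*_{\mathcal G}-W(\hat G_n)\big]\le\inf_k\Big[E[C_n(k)]+\big(W^*_{\mathcal G}-W^*_{\mathcal G_k}\big)+\sqrt{\frac{t_k}{n}}\Big]+\sqrt{\frac{\log(\Delta e)}{2c_0n}}.
$$

For $t_k=k$ the series is geometric, and this is MT's Theorem 3.1. For a sieve of $K$ classes with $t_k=0$, we get $\Delta=\max\{1,Kc_1\}$, which is the finite-sieve bound behind their Corollary 3.2. MT also assume that the classes are nested and have finite VC dimension. Neither property is needed here.

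The proof charges the planner for the optimism of every class, whether or not she selects it. Only optimism above a threshold $v\ge0$ is counted:

$$
U_{\hat k}\le v+\sum_j(U_j-v)_+.
$$

The right side does not involve $\hat k$, so its mean can be computed one class at a time.

**Remark 3.1** (The threshold). For every $v\ge0$, the proof gives the oracle inequality with remainder

$$
\rho(v):=v+\Delta\int_v^\infty e^{-2c_0ns^2}\,ds.
$$

MT's statement asserts only that some constant $\Delta$ exists. The choice $v=0$ already proves that statement, since $\rho(0)=\Delta\sqrt{\pi/(8c_0n)}$. A positive threshold serves only to recover the logarithmic dependence on $\Delta$. The sum over classes does the same accounting as the union bound. The saving is that it is done in expectation from the start, so that the tail lemma and the passage through second moments both disappear. ∎

**Remark 3.2** (The constant). MT's proof takes $\Delta=c_1\sum_ke^{-2c_0k}$, and the requirement $\Delta\ge1$ is implicit there. The second-moment bound they invoke can fail for $\Delta<1$, and the remainder is not a real number for $\Delta<1/e$. Theorem 3.1 therefore has their constant throughout the range in which their argument applies. ∎

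**Remark 3.3** (Heavier tails). With $t_k=k$, the $n^{-1/2}$ remainder does not depend on Gaussian tails. Replace the right side of Assumption 3.1 by $H(\sqrt n\,\epsilon)$, where $H\ge0$ and $\int_0^\infty s^2H(s)\,ds<\infty$. At most $s^2$ indices satisfy $\sqrt j\le s$, so

$$
\sum_jE[(U_j)_+]\le\frac1{\sqrt n}\sum_j\int_{\sqrt j}^\infty H(s)\,ds\le\frac1{\sqrt n}\int_0^\infty s^2H(s)\,ds.
$$

Taking expectations in (A.1) with $v=0$ gives the oracle inequality with this remainder. ∎

### 3.3 Penalized Welfare Maximization: Estimated Propensity Score

When $e(\cdot)$ is unknown, the planner replaces each $\tau_i$ by an estimate $\hat\tau_i$ and uses a feasible penalty $C^e_n(k)$. Let $R^e_{n,k}$, $\hat G^e_{n,k}$, $\hat k^e$ and $\hat G^e_n$ be the resulting analogues of the objects in Section 3.1. Following MT, we compare $C_n^e(k)$ with an infeasible penalty $\tilde C_n(k)$, over a set of distributions $\mathcal P_e$.

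**Assumption 3.2.** *There are constants $c_0,c_1>0$ such that, for all $P\in\mathcal P_e\cap\mathcal P(M,\kappa)$, all $n$ and $k$, and all $\epsilon>0$,*

$$
\Pr\big(W_n(\hat G^e_{n,k})-W(\hat G^e_{n,k})-\tilde C_n(k)>\epsilon\big)\le c_1e^{-2c_0n\epsilon^2}.
$$

The cost of estimating the propensity score is measured by

$$
\eta_n:=\frac1n\sum_{i=1}^n|\hat\tau_i-\tau_i|+\sup_k\big|C^e_n(k)-\tilde C_n(k)\big|.
$$

**Theorem 3.2.** *Let Assumptions 2.1 and 3.2 hold, with $\Delta<\infty$ defined as in Theorem 3.1. Then for every $n$ and every $P\in\mathcal P_e\cap\mathcal P(M,\kappa)$,*

$$
E\big[W^*_{\mathcal G}-W(\hat G^e_n)\big]\le\inf_k\Big[E[\tilde C_n(k)]+\big(W^*_{\mathcal G}-W^*_{\mathcal G_k}\big)+\sqrt{\frac{t_k}{n}}\Big]+2E[\eta_n]+\sqrt{\frac{\log(\Delta e)}{2c_0n}}.
$$

MT's Assumptions 3.7 and 3.8 include Assumption 3.2 and require both terms of $\eta_n$ to have mean $O(\phi_n^{-1})$, uniformly in $P$, for a sequence $\phi_n\to\infty$. Setting $t_k=k$ therefore gives their Theorem 3.2.

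## Appendix A: Proofs of Main Results

**Proof of Theorem 3.1.** Put $a:=2c_0n$ and fix $v\ge0$. Recall that $U_j=R_{n,j}(\hat G_{n,j})-W(\hat G_{n,j})$. Since PWM has the highest score, for every $k$ and every $G\in\mathcal G_k$,

$$
R_{n,k}(G)\;\le\;W(\hat G_n)+U_{\hat k}\;\le\;W(\hat G_n)+v+\sum_j(U_j-v)_+. \tag{A.1}
$$

For $s>0$, Assumption 3.1 with $\epsilon=s+\sqrt{t_j/n}$, together with $\epsilon^2\ge s^2+t_j/n$, gives $\Pr(U_j>s)\le c_1e^{-2c_0t_j}e^{-as^2}$. Therefore

$$
E\sum_j(U_j-v)_+=\sum_j\int_v^\infty\Pr(U_j>s)\,ds\le\Delta\int_v^\infty e^{-as^2}\,ds. \tag{A.2}
$$

Take expectations in (A.1), and then the supremum over $G\in\mathcal G_k$:

$$
W^*_{\mathcal G_k}-E[C_n(k)]-\sqrt{t_k/n}\;\le\;E[W(\hat G_n)]+v+\Delta\int_v^\infty e^{-as^2}\,ds.
$$

As $k$ is arbitrary, this is the oracle inequality with remainder $\rho(v)=v+\Delta\int_v^\infty e^{-as^2}ds$.

To obtain the stated constant $u:=\sqrt{\log(\Delta e)/a}$, take $v=u-1/(2au)$, which is positive because $au^2\ge1$. Since $s^2\ge2us-u^2$,

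$$
\rho(v)\le v+\Delta\int_v^\infty e^{au^2-2aus}\,ds=v+\frac{\Delta e^{1-au^2}}{2au}=v+\frac1{2au}=u. \qquad\blacksquare
$$

**Proof of Theorem 3.2.** Define

$$
\tilde R_{n,k}(G):=W_n(G)-\tilde C_n(k)-\sqrt{t_k/n},\qquad \tilde U_j:=\tilde R_{n,j}(\hat G^e_{n,j})-W(\hat G^e_{n,j}).
$$

The scores $\tilde R$ and $R^e$ differ by at most $\eta_n$ at every pair $(k,G)$, and $(\hat k^e,\hat G^e_n)$ maximizes $R^e$. Hence, for every $k$, every $G\in\mathcal G_k$ and every $v\ge0$,

$$
\tilde R_{n,k}(G)\;\le\;\tilde R_{n,\hat k^e}(\hat G^e_n)+2\eta_n\;\le\;W(\hat G^e_n)+v+\sum_j(\tilde U_j-v)_++2\eta_n.
$$

This is (A.1) with the extra term $2\eta_n$. Assumption 3.2 gives (A.2) for the $\tilde U_j$. Taking expectations, passing to the supremum over $G\in\mathcal G_k$, and choosing $v$ as above completes the proof. ∎
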